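\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\R{\mathbb{R}}
\def\rD{{\rm D}}
\def\sT{{\sf T}}
\def\ee{\varepsilon}
\DeclareMathOperator{\sw}{sw}
\newcommand{\myStep}[1]{\medskip\noindent{\bf Step #1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Infinitely many coexisting attractors on open sets of piecewise-linear maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every sufficiently large dimension, the border-collision normal form has infinitely many asymptotically stable periodic solutions at every point of a non-empty open set of parameter values. Infinite coexistence, previously obtained from codimension-three homoclinic connections, therefore occurs with codimension zero, and the analogue of Palis's finiteness conjecture is false for piecewise-linear continuous maps. The conclusion survives $C^2$-small perturbations of the two pieces of the map, so a codimension-one border-collision bifurcation can turn a stable fixed point into infinitely many attractors. The proof constructs a map that contains many rescaled copies of itself. The location of a copy encodes a list of corrections, and for every small perturbation some of these lists cancel the errors that the copy would otherwise inherit.
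\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:intro}

A basic question about a class of dynamical systems is whether its typical members have finitely many attractors. For smooth maps, Newhouse \cite{Ne74} found open sets in which a residual subset of maps have infinitely many stable periodic solutions. Residual sets can be negligible in measure, and results in this direction were obtained in \cite{TeYo86,GoKa07} for periodic solutions of restricted types. Palis \cite{Pa00} conjectured that systems with finitely many attractors are dense, and typical in generic finite-parameter families. Berger \cite{Be16} showed that there are locally generic families of finite smoothness with infinitely many stable periodic solutions at every parameter value. Mints and Turaev \cite{MiTu26} recently proved that families with an open set of such parameter values are dense among smooth families meeting a sectionally dissipative Newhouse domain. Both results produce the family by perturbations in an infinite-dimensional space of maps.

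For continuous maps made of two affine pieces there is no such freedom. Almost all of these maps on $\R^N$ can be reduced to the border-collision normal form \cite{NuYo92,Di03}, which has $2N$ parameters. This family describes the dynamics created when a fixed point of a piecewise-smooth map meets a switching manifold \cite{Si16}. Here the question becomes concrete: can a non-degenerate border-collision bifurcation create infinitely many attractors?

Simpson \cite{Si14} found parameter values at which the two-dimensional normal form has infinitely many stable periodic solutions. Simpson and Tuffley \cite{SiTu17} characterised the mechanism in any dimension, showing that it corresponds to a subsumed homoclinic connection and has codimension three. The same mechanism occurs for grazing-sliding bifurcations, where the resulting bifurcation has codimension four \cite{Si17}. At a distance $\ee$ from such a parameter value, the number of these solutions that remain is typically of order $|\ln\ee|$ \cite{Si14b}. Arbitrarily large finite numbers of attractors thus occur on open sets, and the same is true for chaotic attractors \cite{Si22}.

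Here we show that, when $N$ is large, there is an open set of parameter values on which {\em every} map has infinitely many asymptotically stable periodic solutions (Theorem \ref{th:linear}). Maps with finitely many attractors are therefore neither dense nor of full measure in the normal form. The result persists when nonlinear terms are added (Theorem \ref{th:smooth}), and so applies to border-collision bifurcations of codimension one (Corollary \ref{co:bcb}).

The mechanism is renormalisation. We build a map whose return maps to many small regions, called windows, are rescaled copies of the map. Renormalisation amplifies perturbations, so we arrange for the position of each window to store a binary string, which the map reads and converts into small corrections. For every nearby map, some strings give a copy that is again nearby. The process can then be repeated indefinitely, and each level contributes new stable periodic solutions.

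Several ingredients have precedents. Covering a set by its preimages under many expanding maps is the principle behind blenders \cite{BoDi96} and the recurrent compact sets of Moreira and Yoccoz \cite{MoYo01}. Self-simulation with error correction was developed for cellular automata by G\'acs \cite{Ga01}. Storing data in well-separated digits and processing it with piecewise-linear maps is standard in analogue computation \cite{SiSo95}. Emulating a network by one nonlinearity with delayed feedback is also a known device \cite{StYa21}.

In \S\ref{sec:basic} we define the normal form and a larger class of maps, termed networks. In \S\ref{sec:renorm} we introduce renormalisation and give a criterion for robust infinite coexistence, Proposition \ref{pr:robust}. The main results are stated in \S\ref{sec:thms}. In \S\ref{sec:machine} we construct a particular network. Then in \S\ref{sec:proofs} we verify that it meets the criterion and realise it through an iterate of the normal form. Some remaining questions are given in \S\ref{sec:conc}.

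%=====================================================================
\section{Piecewise-smooth maps and networks}
\label{sec:basic}

\subsection{The border-collision normal form}

We study maps on $\R^N$ of the form
\begin{equation}
f(x) = \begin{cases} f_L(x) \;, & e_1^\sT x \le 0 \;, \\ f_R(x) \;, & e_1^\sT x \ge 0 \;, \end{cases}
\label{eq:f}
\end{equation}
where $f_L$ and $f_R$ are $C^2$ and agree on the switching manifold $\Sigma = \{ e_1^\sT x = 0 \}$. Let $S$ be the matrix with $S e_1 = 0$ and $S e_i = e_{i-1}$ for $i \ge 2$. The {\em border-collision normal form} is \eqref{eq:f} with
\begin{equation}
f_L(x) = \left( S + \xi_L e_1^\sT \right) x + \mu e_1 \;, \qquad
f_R(x) = \left( S + \xi_R e_1^\sT \right) x + \mu e_1 \;,
\label{eq:bcnf}
\end{equation}
where $\xi_L, \xi_R \in \R^N$. All values $\mu > 0$ are equivalent under scaling.

A {\em sink} of $f$ is a periodic solution that avoids $\Sigma$ and whose multipliers all have modulus less than $1$. Sinks are asymptotically stable. Periods of periodic solutions are always minimal, and $\| \cdot \|$ denotes the Euclidean norm and the operator norms it induces.

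\subsection{Networks}

Write $y^+ = \max(y,0)$. Iterates of \eqref{eq:f} involve this function repeatedly, which motivates the following definition.

\begin{definition}
A {\em network} on $\R^N$ with $k$ {\em hinges} is a list of $C^2$ functions $\phi_i : \R^N \times \R^{i-1} \to \R$, for $i = 1,\ldots,k$, and $\phi_{k+1} : \R^N \times \R^k \to \R^N$. It defines a continuous map $F$ by
\begin{equation}
y_i = \phi_i \!\left( x, y_1^+,\ldots,y_{i-1}^+ \right), \qquad
F(x) = \phi_{k+1} \!\left( x, y_1^+,\ldots,y_k^+ \right).
\nonumber
\end{equation}
We use the same letter for the network and the map. The network is {\em linear} (or {\em affine}) if every $\phi_i$ is linear (or affine). A point $x$ is {\em regular} if $y_1,\ldots,y_k$ are all nonzero.
\end{definition}

The regular points form an open set on which $F$ is $C^2$. Sinks of $F$ are defined as above, except that their points are required to be regular.

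For a function $\phi$ defined on a whole Euclidean space, let
\begin{equation}
\| \phi \|_* = \max \left( \| \phi(0) \|, \,\sup \| \rD \phi \|, \,\sup \| \rD^2 \phi \| \right).
\nonumber
\end{equation}
In this norm, composition is continuous at affine functions and inversion is continuous at the identity. The distance between two networks with the same $N$ and $k$ is $\max_i \| \phi_i - \tilde\phi_i \|_*$. If $X$ is a compact set of regular points of an affine network $F$, and $\tilde F$ is at a small distance $\theta$ from $F$, then the signs of the $y_i$ on $X$ are the same for both networks. Hence $\tilde F - F$ and its first two derivatives are $\cO(\theta)$ on $X$.

\subsection{Magnification}

A network is {\em centred} on a linear subspace $Z$ if $\phi_{k+1}(0,0) = 0$ and $\phi_i(p,0) = 0$ for all $p \in Z$ and $i \le k$. In this case every $y_i$ vanishes on $Z$. The next result shows that magnifying about a point of $Z$ does not amplify imperfections in the network.

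\begin{lemma}
Suppose $F$ is centred on $Z$, and let $p \in Z$ and $0 < s \le 1$. Then
\begin{equation}
F'(x) = s^{-1} \left( F(p + s x) - F(p) \right)
\label{eq:Fprime}
\end{equation}
is given by a network centred on $Z$, for which $x$ is regular if and only if $p + sx$ is regular for $F$. The distance from $F'$ to any linear network is at most that from $F$. If $F$ is linear then $F' = F$.
\label{le:magnify}
\end{lemma}

\begin{proof}
Let $\phi_i'(x,v) = s^{-1} \left( \phi_i(p+sx,sv) - \phi_i(p,0) \right)$. By induction $y_i'(x) = s^{-1} y_i(p+sx)$, so these functions define $F'$. They vanish at the origin, and for $i \le k$ they vanish on $Z \times \{ 0 \}$. Finally, $\rD \phi_i' = \rD \phi_i$ and $\rD^2 \phi_i' = s \rD^2 \phi_i$ at corresponding points.
\end{proof}

%=====================================================================
\section{Renormalisation and self-reproduction}
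\label{sec:renorm}

Fix a subspace $Z$, an integer $n \ge 2$, and a compact convex neighbourhood $\cB$ of the origin. A {\em pair} $(F,G)$ consists of a network $F$ centred on $Z$ and a $C^2$ map $G : \cB \to \R^N$. A {\em sink of the pair} is a periodic solution of $F \circ G$ in ${\rm int}(\cB)$ that $G$ maps to regular points and whose multipliers have modulus less than $1$.

\begin{definition}
Given $p \in Z$ and $0 < s \le 1$, let $W_0 = F(p) + s \cB$ and $W_{j+1} = F(G(W_j))$. We call $(p,s)$ a {\em window} if $W_0,\ldots,W_{n-1} \subset {\rm int}(\cB)$ and all points of $G(W_0),\ldots,G(W_{n-2})$ are regular. Its {\em renormalisation} is the pair $(F',G')$ given by \eqref{eq:Fprime} and
\begin{equation}
G'(x) = s^{-1} \left( G \circ (F \circ G)^{n-1} (F(p) + s x) - p \right).
\label{eq:Gprime}
\end{equation}
A collection of windows is {\em separated} if their sets $W_0$ are pairwise disjoint and meet none of the sets $W_1,\ldots,W_{n-1}$ of any window in the collection.
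\end{definition}

Directly from the definitions, for $x \in \cB$ we have
\begin{equation}
(F \circ G)^n (F(p) + s x) = F(p + s G'(x)) = F(p) + s F'(G'(x)) \;.
\label{eq:conj}
\end{equation}
We say that a set $\cP$ of pairs is {\em $M$-fold self-reproducing} if each pair in $\cP$ has a sink of period one and $M$ separated windows whose renormalisations belong to $\cP$.

\begin{lemma}
Every pair in an $M$-fold self-reproducing set has at least $M^\ell$ sinks of period $n^\ell$, for every $\ell \ge 0$.
\label{le:count}
\end{lemma}

\begin{proof}
By \eqref{eq:conj} and Lemma \ref{le:magnify}, a sink of $(F',G')$ generates a sink of $(F,G)$. By separation, the latter enters the union of the sets $W_0$ exactly once every $n$ iterations, always in the same window. Its period is therefore $n$ times that of the former, and it determines both the window and the sink from which it came. The result follows by induction on $\ell$.
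\end{proof}

We now show that self-reproduction need only be checked for one linear network and affine maps $G$. It then survives perturbation and the addition of strongly contracting directions. For $N > d$ we write points of $\R^N$ as $(x,\bar x) \in \R^d \times \R^{N-d}$. Given a network $F$ on $\R^d$, we let $F \oplus 0$ be the network $(x,\bar x) \mapsto (F(x),0)$ with the same hinges.

\begin{proposition}
Let $F_0$ be a linear network on $\R^d$ with $k$ hinges that is centred on $Z_0$, and let $\cB_0$ be a closed ball about the origin. Let $\cK$ be a compact set of affine maps on $\R^d$, each with $\| \rD G \| < 2$, whose interior contains a translation $x \mapsto x + b$. Suppose
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] the codimension of $Z_0$ is at least $k$;
\item[(ii)] for each $G \in \cK$, the pair $(F_0,G)$ on $\cB_0$ has a sink of period one and $M$ separated windows for which $G' \in {\rm int}(\cK)$;
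\item[(iii)] there exists $\Lambda \ge 2$ such that, for each of these windows, $n s \Lambda^3 < 1$, the Jacobian matrices of the $2n-1$ factors of $G \circ (F_0 \circ G)^{n-1}$ are invertible, and every product of consecutive ones has norm at most $\Lambda$.
\end{enumerate}
Then for every $N > d$ there exist a linear network $F_1$ on $\R^d$ with $k$ hinges, an open neighbourhood $\cN$ of $(F_1 + b) \oplus 0$, and a closed ball $\Omega \subset \R^N$, such that every network in $\cN$ has at least $M^\ell$ sinks of period $n^\ell$ in ${\rm int}(\Omega)$, for every $\ell \ge 0$.
\label{pr:robust}
\end{proposition}

\begin{proof}
Let $Z = Z_0 \times \R^{N-d}$, $\cB = \cB_0 \times \{ \| \bar x \| \le 1 \}$, and $\cC_\theta = \{ (x,\bar x) \mid \| \bar x \| \le \theta \| x \| \}$. Let $\cP_\theta$ be the set of pairs $(F,G)$ on $\cB$ with the following properties.
\begin{enumerate}
\setlength{\itemsep}{0pt}
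\item[(a)] $F$ is centred on $Z$ and within distance $\theta^2$ of $F_0 \oplus 0$.
\item[(b)] If $G(0) = (h,\bar h)$ and $H$ is the top-left $d \times d$ block of $\rD G(0)$, then $x \mapsto Hx + h$ belongs to $\cK$ and $\| \bar h \| \le 1$.
\item[(c)] Throughout $\cB$ we have $\| \rD G \| \le 2$ and $\| \rD^2 G \| \le \theta$, and both $\rD G$ and its transpose map $\cC_\theta$ into itself.
\end{enumerate}

We claim that $\cP_\theta$ is $M$-fold self-reproducing for all small $\theta > 0$. If not, there is a sequence $\theta \to 0$ with pairs $(F,G) \in \cP_\theta$ at which the definition fails. Along a subsequence, $G$ converges in $C^2$ to an affine map. By the cone conditions its matrix is block diagonal, so the limit is
\begin{equation}
(x,\bar x) \mapsto \left( G_0(x), \bar H \bar x + \bar h \right), \qquad G_0 \in \cK \;.
\nonumber
\end{equation}
Its composition with $F_0 \oplus 0$ is $(F_0 \circ G_0) \oplus 0$, so the limiting pair has a sink of period one. Each window $(p,s)$ supplied by (ii) for $G_0$ gives a window $((p,\bar h),s)$ of the limiting pair, for which \eqref{eq:Gprime} is $(x,\bar x) \mapsto (G_0'(x),0)$.

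Having a sink of period one, being a window, and separation are open conditions. They therefore hold far along the subsequence, and the maps $G'$ converge in $C^2$. Since $G_0' \in {\rm int}(\cK)$, eventually $G'$ satisfies (b) and $\| \rD G' \| \le 2$. Lemma \ref{le:magnify} gives (a) for $F'$.

Each Jacobian matrix of $F$ that occurs in \eqref{eq:Gprime} is $(D \oplus 0) + \cO(\theta^2)$, where $D$ is one of finitely many invertible matrices. For small $\theta$, such a matrix and its transpose map $\cC_\theta$ into itself. As $\rD G'$ is a product of these matrices and values of $\rD G$, it satisfies the cone conditions. Lastly, by the chain rule $\rD^2 G'$ is $s$ times a sum with one term for each of the $2n-1$ factors. Each term consists of the second derivative of that factor and three products of consecutive Jacobian matrices. Thus by (iii), eventually
\begin{equation}
\| \rD^2 G' \| \le s \left( \Lambda + o(1) \right)^3 \left( n \theta + \cO(\theta^2) \right) \le \theta \;.
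\nonumber
\end{equation}
So $(F',G') \in \cP_\theta$ for all $M$ windows. This contradiction proves the claim, and we now fix such a $\theta$.

It remains to deal with networks that are not centred. For $F_0$, the $k$ linear forms $\phi_i(x,0)$ vanish on $Z_0$. By (i) we can perturb them to linearly independent forms $c_i^\sT x$ that still vanish on $Z_0$. This gives a linear network $F_1$ within distance $\theta^2/2$ of $F_0$. Regard the $c_i$ as vectors in $\R^N$ and choose $w_j \in \R^N$ with $c_i^\sT w_j = \delta_{ij}$. Given a network $\tilde F$ near $(F_1 + b) \oplus 0$, define
\begin{equation}
\psi(X) = X + \sum_{i=1}^k \left( \tilde\phi_i(X,0) - c_i^\sT X \right) w_i \;, \qquad X \in \R^N .
\nonumber
\end{equation}
This is a diffeomorphism of $\R^N$, close to the identity in $\| \cdot \|_*$, with $c_i^\sT \psi(X) = \tilde\phi_i(X,0)$. Thus $\tilde\phi_i(\psi^{-1}(X),0) = c_i^\sT X$ vanishes on $Z$. Consequently $\psi \circ \tilde F \circ \psi^{-1} = G \circ F$, where $F$ is centred on $Z$ and close to $F_1 \oplus 0$, and $G$ is translation by a vector close to $(b,0)$. Hence $(F,G) \in \cP_\theta$ for all $\tilde F$ in a neighbourhood $\cN$. The sinks provided by Lemma \ref{le:count} are carried by $\psi^{-1} \circ G$ to sinks of $\tilde F$ in a fixed bounded set.
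\end{proof}

%=====================================================================
\section{Main results}
\label{sec:thms}

\begin{theorem}
For every $\gamma > 0$ there exist integers $N_0$ and $n \ge 2$ with the following property. For every $N \ge N_0$ there is a non-empty open set $U \subset \R^{2N}$ such that, for all $(\xi_L,\xi_R) \in U$ and all $\ell \ge 0$, the normal form \eqref{eq:bcnf} with $\mu = 1$ has at least $n^{\gamma \ell}$ sinks of period $N n^\ell$. In particular, every one of these maps has infinitely many asymptotically stable periodic solutions.
\label{th:linear}
\end{theorem}

This is the affine case of the next result.

\begin{theorem}
For every $\gamma > 0$ there exist integers $N_0$ and $n \ge 2$ with the following property. For every $N \ge N_0$ there exist $\xi \in \R^N$, a closed ball $B \subset \R^N$, and $\ee_0 > 0$ such that any map \eqref{eq:f} whose pieces are within $\ee_0$ of
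\begin{equation}
f_L^*(x) = S x + e_1 \;, \qquad f_R^*(x) = \left( S + \xi e_1^\sT \right) x + e_1 \;,
\label{eq:fStar}
\end{equation}
in $C^2(B)$ has at least $n^{\gamma \ell}$ sinks of period $N n^\ell$ in $B$, for every $\ell \ge 0$.
\label{th:smooth}
\end{theorem}

\begin{corollary}
Let $N$ and $\xi$ be as in Theorem \ref{th:smooth}. Consider a family of maps \eqref{eq:f} whose pieces are $C^2$ in $(x,\mu)$ and vanish at $(0,0)$. Suppose that, at $(0,0)$, the derivatives $\rD_x f_L$, $\rD_x f_R$ and $\partial_\mu f_L$ are sufficiently close to $S$, $S + \xi e_1^\sT$ and $e_1$. Then within distance $\cO(|\mu|)$ of the origin the map has an asymptotically stable fixed point for every small $\mu < 0$, and infinitely many sinks for every small $\mu > 0$.
\label{co:bcb}
\end{corollary}

The proofs are given in \S\ref{sec:proofs}. We first comment on the scope of these statements.
\begin{itemize}
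\item
No set of parameter values is excluded from $U$. For instance, the conclusion holds at every rational point of $U$. The itineraries of the sinks are chosen separately for each map.
\item
Both matrices in \eqref{eq:fStar} are singular for our choice of $\xi$, and $U$ is a neighbourhood of $(0,\xi)$. We may therefore assume that all maps in $U$ contract volume. Also $U$ contains open sets of homeomorphisms, where the two determinants have the same sign, and open sets of non-invertible maps.
\item
The conditions on the derivatives in Corollary \ref{co:bcb} are open, and no condition is placed on the higher-order terms. The bifurcation thus has codimension one.
\item
The value of $N_0$ that results from the proof is enormous, and we make no claim about low dimensions.
\end{itemize}

%=====================================================================
\section{A network that corrects its own renormalisations}
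\label{sec:machine}

Here we construct the network $F_0$ to which Proposition \ref{pr:robust} will be applied. Let $K$ be a large odd integer and
\begin{equation}
m = K^2, \quad q = m - K, \quad d = m + 4, \quad \lambda = 8^{-K^4}, \quad
T = \left( 20 q K^4 + 2 \right) m, \quad n = T + 1 \;.
\nonumber
\end{equation}
We write $\cO^*(\ee)$ for a quantity of norm at most $K^C \ee$, where $C$ is an absolute constant. All statements below are for sufficiently large $K$.

The design rests on a count. The base point of a window stores about $K^6$ bits. Renormalisation amplifies errors in the matrix of $G$ by only a power of $K$, so $\cO(K^5)$ bits suffice to correct all $d^2$ entries. Errors in the constant term of $G$ are amplified by about $\lambda^{-3}$, and cost $\cO(K^4)$ bits per direction. However, all but $K+3$ directions can be absorbed by moving and rescaling the window. These errors therefore also cost only $\cO(K^5)$ bits.

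\subsection{Coordinates and programs}

Name the coordinates of $\R^d$ as $u, \tau, v_1, v_2, r_0,\ldots,r_{m-1}$, with basis vectors $e_u$, $e_\tau$, and so on. The ratio $\tau/u$ will serve as a clock. We call $v_1, v_2$ the {\em scratch} coordinates and $r_0,\ldots,r_{m-1}$ the {\em ring}, with indices taken modulo $m$. The five coordinates $u,\tau,v_1,v_2,r_0$ are {\em visible}. Let $P$ be the matrix that changes the sign of $u$. Let $J$ be the matrix that changes the sign of $u$, fixes $\tau,v_1,v_2$, and rotates the ring by $J e_{r_i} = e_{r_{i+1}}$. Let
\begin{equation}
b = 2 e_u + e_\tau \;, \qquad Z_0 = {\rm span} \left( e_{r_1},\ldots,e_{r_q} \right),
\nonumber
\end{equation}
and let $V$ be the span of the $K+3$ basis vectors other than $e_u, e_{r_1},\ldots,e_{r_q}$. Since $(I-J) e_{r_i} = e_{r_i} - e_{r_{i+1}}$ and $e_{r_{q+1}} \in V$,
\begin{equation}
\R^d = \R b \oplus V \oplus (I-J) Z_0 \;.
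\label{eq:split}
\end{equation}
The associated projections, and the inverse of $I-J : Z_0 \to (I-J) Z_0$, are $\cO^*(1)$.

A {\em program} is an array of bits $a_{i\nu} \in \{ 0,1 \}$, where $1 \le i \le q$ and $1 \le \nu \le K^4$. It is stored in the point
\begin{equation}
p(a) = \sum_{i,\nu} a_{i\nu} \,8^{-\nu} \lambda \,e_{r_i} \in Z_0 \;.
\nonumber
\end{equation}
Order the $qK^4$ bits lexicographically. The first $2Kd^2$ are {\em matrix bits}. They are labelled, again lexicographically, by triples $(\alpha,\beta,\rho)$, where $\alpha$ and $\beta$ are coordinates and $1 \le \rho \le 2K$. The next $15K^4(K+3)$ are {\em offset bits}, labelled by pairs $(\alpha,\rho)$ with $e_\alpha \in V$ and $1 \le \rho \le 15K^4$. The remaining bits are {\em free}, and there are more than $K^5$ of them.

\subsection{Commands}

To the bit $(i,\nu)$ we assign four matrices, called {\em commands}, that depend on its value. Write $\omega = 8^{-\nu} \lambda$ and $\sigma = 2 a_{i\nu} - 1$. The first two commands are
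\begin{align}
&I + \sigma 2^{K-\rho} \lambda^{10} e_\alpha e_\beta^\sT \text{ followed by } I \;, && \text{for a matrix bit}, \label{eq:matrixCmd} \\
&I + \sigma 2^{-\rho-1} \lambda^3 e_\alpha e_u^\sT \text{ twice}, && \text{for an offset bit}, \label{eq:offsetCmd}
\end{align}
and $I$ twice for a free bit. For every bit, the third and fourth commands are both
\begin{equation}
I + \tfrac12 a_{i\nu} \,\omega \left( e_{r_i} - e_{r_{i+1}} \right) e_u^\sT .
\label{eq:transferCmd}
\end{equation}
When $u = 1$, these last two move the bit from $r_{i+1}$ to $r_i$.

So that few hinges are needed, commands are executed using only the visible coordinates. Divide the steps $j = 0,\ldots,T-1$ into {\em revolutions} of $m$ consecutive steps. The first and last revolutions carry no command. The others are allotted to the commands in order, five to each.

Apart from $u$ and $r_{i+1}$, the formula for a command $Q$ of the bit $(i,\nu)$ names at most two coordinates. Exchange each of these that lies in the ring with the first scratch coordinate that is neither named nor already used. This gives two disjoint transpositions $\pi_1$ and $\pi_2$, either of which may be replaced by the identity if it is not needed. They do not depend on the value of the bit. With $\pi = \pi_1 \pi_2$, the five revolutions carry the operations
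\begin{equation}
\pi_1 \;, \quad \pi_2 \;, \quad \pi Q \pi \;, \quad \pi_2 \;, \quad \pi_1 \;,
\nonumber
\end{equation}
in this order. Each involves at most one ring coordinate $r_t$, and for the middle operation we take $t = i+1$. The operation is performed at the step $j$ of its revolution with $j + t \equiv 0 \pmod m$, when rotation has brought $r_t$ to position $r_0$. For this step we let $D_j = J O_j$, where $O_j$ is the operation with $r_0$ written in place of $r_t$. For all other steps we let $D_j = J$, except as in \S\ref{sub:special}.

At the step of a middle operation, $D_j$ depends on the value of one bit, and we denote the two possibilities by $D_j^0$ and $D_j^1$. The bit will be read from the sign of
\begin{equation}
\chi_j(x) = r_0 - \tfrac14 \omega u \;.
\nonumber
\end{equation}
At all other steps we let $\chi_j(x) = u$ and $D_j^0 = D_j^1 = D_j$.

\subsection{Four special steps}
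\label{sub:special}

In the $(u,\tau)$-plane let $\zeta_0 = (2,1)$, which corresponds to $b$, and let $\zeta_j = \left( 1, j + \frac12 \right)$ for $j \ge 1$. For $j = 0, T-2, T-1$ we define $D_j$ by replacing the $(u,\tau)$-block of $J$ with $C_j$, where $C_0 = {\rm diag} \!\left( -\frac12, \frac12 \right)$ and
\begin{equation}
C_{T-2} \zeta_{T-2} = \zeta_{T-1} - \zeta_0 \;, \qquad
C_{T-2} \zeta_0 = \frac{-2}{1-\lambda^3} \,\zeta_{T-1} \;, \qquad
C_{T-1} = 2 C_{T-2}^{-1} \;.
\nonumber
\end{equation}
The two bases used to specify $C_{T-2}$ have entries $\cO(T)$ and determinants of modulus greater than $1$. So these matrices and their inverses are $\cO^*(1)$. In the absence of commands, the maps $x \mapsto D_j x + b$ move $(u,\tau)$ through the points
\begin{equation}
\zeta_0 \mapsto \zeta_1 \mapsto \cdots \mapsto \zeta_{T-1} \mapsto \lambda^3 \zeta_0 \;.
\label{eq:clockOrbit}
\end{equation}

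One further matrix $D_T$ will supply a stable fixed point. It sends $e_{v_1}$, $e_{v_2}$, $e_{r_0}$ to zero and agrees with $J$ on the rest of the ring. Its $(u,\tau)$-block sends $\zeta_T$ to $\zeta_T - \zeta_0$ and sends $\zeta_T - \zeta_0$ to zero. Thus $D_T^m = 0$, all powers of $D_T$ are $\cO^*(1)$, and $x \mapsto D_T x + b$ fixes $x^* = e_u + \left( T + \frac12 \right) e_\tau$. We let $\chi_T(x) = u$ and $D_T^0 = D_T^1 = D_T$.

\subsection{Realising the matrices by a network}

\begin{lemma}
There is a linear network $F_0$ on $\R^d$ with $k \le K$ hinges that is centred on $Z_0$, equals $J$ on $Z_0$, and has the following property. If $0 \le j \le T$ and
\begin{equation}
\| x \| \le 2T \;, \qquad u \ge \tfrac12 \;, \qquad
\left| \tfrac{\tau}{u} - j - \tfrac12 \right| \le \tfrac14 \;, \qquad
|\chi_j(x)| \ge \tfrac{1}{20} \lambda^2 \;,
\label{eq:safe}
\end{equation}
then $x$ is regular, and $F_0(x)$ equals $D_j^1 x$ if $\chi_j(x) > 0$ and $D_j^0 x$ if $\chi_j(x) < 0$.
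\label{le:network}
\end{lemma}

\begin{proof}
Let $X$ be the compact set of points satisfying \eqref{eq:safe} for some $j$. Suppose $c$ and $w$ are linear combinations of the visible coordinates and of earlier hinge outputs, and that $c \ne 0$ on $X$. Choose $\kappa$ with $\kappa |c| > |w|$ on $X$, and define the {\em switch}
\begin{equation}
\sw(c,w) = (\kappa c + w)^+ - (\kappa c)^+ .
\nonumber
\end{equation}
On $X$ this equals $w$ where $c > 0$ and $0$ where $c < 0$, and the arguments of its two hinges are nonzero. We use only linear combinations and switches, so every point of $X$ will be regular.

Represent true by $u$ and false by $0$. A truth value $t$ can control a switch through $c = 2t - u$. Negation is $u - t$ and conjunction is $\sw(2t-u,t')$, so each Boolean operation costs $\cO(1)$ hinges. The binary digits of $j$ are obtained as truth values, from the most significant downwards, by
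\begin{equation}
t_i = \sw \Big( \tau - \sum_{i' > i} 2^{i'} t_{i'} - 2^i u, \;u \Big).
\nonumber
\end{equation}
The controls here are nonzero because $\tau/u$ is not an integer.

For $a = 0,1$, the matrix $J^{-1} D_j^a - I$ vanishes outside its visible $5 \times 5$ block. Except at the four special steps, each entry of this block, and each coefficient of $\chi_j$, is $0$ or $\pm 2^{-e}$ for an integer $0 \le e \le 31K^4$. From $j$ we can find the revolution, the position within it, the command, the bit $(i,\nu)$, its label, and the transpositions. From these we can find all the signs and exponents $e$, for both values of $a$. This takes a bounded number of additions, subtractions, multiplications, divisions with remainder, and comparisons, of integers with $\cO(\log K)$ binary digits. By the usual long-hand algorithms it takes $\cO(\log^2 K)$ Boolean operations.

To multiply a quantity $w$ by $2^{-e}$, let $t_i'$ be the binary digits of $e$, and for each $i$ in turn replace $w$ by $w + \big( 2^{-2^i} - 1 \big) \sw(2t_i'-u,w)$. Signs and zero entries require $\cO(1)$ further switches, as do the four special steps. In this way we compute $\chi_j(x)$, then the truth value $\sw(\chi_j(x),u)$ that selects $a$, and then $\left( J^{-1} D_j^a - I \right) x$. Adding $x$ and multiplying by $J$ gives $F_0(x)$.

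The number of hinges is $\cO(\log^2 K) \le K$. The visible coordinates vanish on $Z_0$, hence so do all hinges, and $F_0 = J$ there.
\end{proof}

The constants $\kappa$ are very large. They do not enter the estimates below, which involve only the matrices $D_j$.

\subsection{The unperturbed orbit of a program}

Fix a program $a$, and let $D_0,\ldots,D_{T-1}$ be the corresponding matrices. Define $\bar D_j$ in the same way but with the commands \eqref{eq:matrixCmd} replaced by $I$, and $\hat D_j$ with all commands replaced by $I$. In both cases the transpositions are retained. The $\hat D_j$ do not depend on $a$. Let
\begin{equation}
\Gamma_j = \bar D_{j-1} \cdots \bar D_0 \;, \qquad \hat\Gamma_j = \hat D_{j-1} \cdots \hat D_0 \;.
\nonumber
\end{equation}

All but three of the $\hat D_j$ are signed permutation matrices. So every product of consecutive $\hat D_j$, and its inverse, has norm at most some $\Lambda_0 = \cO^*(1)$. Changing each factor by at most $\ee$ changes such a product by at most $\Lambda_0 \left( (1 + \Lambda_0 \ee)^T - 1 \right)$, as is seen by expanding it. This gives the following principle, which we use repeatedly.
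\begin{quote}
If each $\hat D_j$ is changed by $\cO^*(\lambda)$, then products of consecutive factors remain $\cO^*(1)$. A further change of size $\ee = \cO^*(\lambda)$ in each factor alters these products by $\cO^*(\ee)$, and the terms beyond first order contribute $\cO^*(\ee^2)$.
\end{quote}
Note that $\bar D_j - \hat D_j = \cO(\lambda)$ and $D_j - \bar D_j = \cO(2^K \lambda^{10})$.

\begin{lemma}
We have $\Gamma_T = \hat\Gamma_T = I$. Let $x_0 = J p(a) + b$ and $x_{j+1} = \bar D_j x_j + b$. Then for $j < T$ the $(u,\tau)$-part of $x_j$ is $\zeta_j + \cO^*(\lambda^3)$, the other coordinates are $\cO(\lambda)$, and $|\chi_j(x_j)| \ge \frac{1}{10} \lambda^2$. At each middle operation, $\chi_j(x_j) > 0$ if and only if the corresponding bit is $1$. Finally,
\begin{equation}
x_T = p(a) + \lambda^3 b + g(a) \;, \qquad
g(a) = \lambda^3 \sum_{\text{\rm offset bits}} \sigma 2^{-\rho} \kappa_\alpha e_\alpha \;,
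\label{eq:xT}
\end{equation}
where $\kappa_\tau = 2$ and $\kappa_\alpha = 1$ otherwise.
\label{le:orbit}
\end{lemma}

\begin{proof}
Over its five revolutions a command $Q$ contributes the matrix $P^{5m-t} Q P^t$, where $t$ is the number of these steps that precede the middle operation. The commands used for $\bar D_j$ and $\hat D_j$ come in identical consecutive pairs of the form $Q = I + w e_u^\sT$ with $e_u^\sT w = 0$. Since $m$ is odd, each member of a pair contributes $P + (-1)^t w e_u^\sT$. The square of this matrix is $I$ because $P w = w$ and $e_u^\sT P = -e_u^\sT$. The first and last revolutions contribute ${\rm diag} \!\left( -\frac12,\frac12 \right)$ and ${\rm diag}(-2,2)$ on the $(u,\tau)$-plane, and the identity elsewhere. Thus $\Gamma_T = \hat\Gamma_T = I$.

None of these commands changes $u$, so $u = 1$ at steps $1,\ldots,T-2$. Each pair therefore adds $2w$ to the state, apart from the advance of the clock. The offset commands change each coordinate by at most $\lambda^3$ in total. Together with \eqref{eq:clockOrbit}, this gives the statement about $(u,\tau)$.

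In $x_0$ the bits $a_{i\nu}$ are stored in $r_{i+1}$, and $r_1 = 0$. The commands \eqref{eq:transferCmd} move them to $r_i$ one at a time, with $r_{i+1}$ being emptied before it receives anything from $r_{i+2}$. At the four middle operations of the bit $(i,\nu)$, the value in position $r_0$ is therefore
\begin{equation}
\vartheta a_{i\nu} \omega + \sum_{\nu' > \nu} a_{i\nu'} 8^{-\nu'} \lambda + \cO(\lambda^3) \;, \qquad \vartheta \in \left\{ \tfrac12, 1 \right\}.
\nonumber
\end{equation}
Up to $\cO(\lambda^3)$, this is at least $\omega/2$ if $a_{i\nu} = 1$ and at most $\omega/7$ if $a_{i\nu} = 0$. Since $\omega \ge \lambda^2$ and $\frac14 - \frac17 > \frac{1}{10}$, the statements about $\chi_j$ follow.

After all commands, $J p(a)$ has been replaced by $p(a)$ and the offsets have been added. The last two steps double the offset in $\tau$, because $C_{T-1} C_{T-2} = 2I$. With \eqref{eq:clockOrbit} this gives \eqref{eq:xT}.
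\end{proof}

%=====================================================================
\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Verifying self-reproduction}

Let $\cB_0$ be the closed ball of radius $2T$ about the origin of $\R^d$, and let
\begin{equation}
\cK = \left\{ x \mapsto Hx + h ~\middle|~ \| H - I \| \le \lambda^{10}, \ \| h - b \| \le \lambda^4 \right\}.
\nonumber
\end{equation}

\begin{proposition}
For all sufficiently large odd $K$, the hypotheses of Proposition \ref{pr:robust} are satisfied by $F_0$, $Z_0$, $\cB_0$ and $\cK$, with $n = T+1$ and $M = 2^{K^5}$.
\label{pr:machine}
\end{proposition}

\begin{proof}
The codimension of $Z_0$ is $K + 4 \ge k$, which gives (i). Fix $G(x) = Hx + h$ in $\cK$. For each program $a$ consider the affine map
\begin{equation}
G_a = G \circ D_{T-1} \circ G \circ \cdots \circ G \circ D_0 \circ G \;.
\nonumber
\end{equation}
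We first choose $a$ so that a rescaling of $G_a$ lies in ${\rm int}(\cK)$, and then show that the network does apply the matrices $D_j$. We use the fact that the sums $\sum_{\rho=1}^{R} \pm 2^{-\rho}$ are the odd multiples of $2^{-R}$ in $(-1,1)$. They therefore come within $2^{-R}$ of every point of $[-1,1]$.

\myStep{1}
We begin by choosing the matrix bits.

Expanding the matrix $H_a$ of $G_a$ about $\Gamma_T = I$ gives
\begin{equation}
H_a = I + \sum_{j=0}^T \Gamma_j^{-1} (H-I) \Gamma_j
+ \sum_{j=0}^{T-1} \Gamma_{j+1}^{-1} \left( D_j - \bar D_j \right) \Gamma_j + \cO^* \!\left( 4^K \lambda^{20} \right).
\nonumber
\end{equation}
Replacing each $\Gamma_j$ by $\hat\Gamma_j$ introduces an error $\cO^*(2^K \lambda^{11})$. The first sum then becomes a matrix $E = \cO^*(\lambda^{10})$ that {\em does not depend on the program}.

The second sum has one nonzero term for each matrix bit. At the corresponding step, $\hat\Gamma_j$ consists of ${\rm diag} \!\left( \pm\frac12, \frac12, 1,\ldots,1 \right)$, followed by $\pi$, followed by $j$ rotations of the ring. The term is therefore
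\begin{equation}
\pm \kappa_{\alpha\beta} \,\sigma 2^{K-\rho} \lambda^{10} e_\alpha e_\beta^\sT \;,
\nonumber
\end{equation}
where $\kappa_{\alpha\beta} \in \left\{ \frac12, 1, 2 \right\}$ depends only on $\alpha$ and $\beta$, and the sign $\pm$ depends only on the label of the bit. Each entry of $E$ has modulus less than $2^{K-1} \lambda^{10}$. For each $(\alpha,\beta)$ we can thus choose the $2K$ signs $\sigma$ to cancel that entry of $E$ to within $2^{1-K} \lambda^{10}$. With this choice, whatever the values of the other bits,
\begin{equation}
\| H_a - I \| = \cO^* \!\left( 2^{-K} \lambda^{10} \right) < \lambda^{10} \;.
\label{eq:matrixGood}
\end{equation}

\myStep{2}
Next we choose the offset bits, the base point, and the scale.

Write $h = \eta (b + \delta)$, where $\eta = \frac12 e_u^\sT h$. Then $\eta = 1 + \cO(\lambda^4)$, $\delta = \cO(\lambda^4)$ and $e_u^\sT \delta = 0$. For $j \le T-3$, the matrices $\bar D_j$ and $\hat D_j$ preserve the hyperplane $u = 0$ and agree on it. For $j = T-2, T-1$ they are equal. Since $\Gamma_j^{-1} = \bar D_{T-1} \cdots \bar D_j$, the vector
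\begin{equation}
\Delta = \sum_{j=0}^T \Gamma_j^{-1} \delta = \sum_{j=0}^T \hat\Gamma_j^{-1} \delta = \cO^*(\lambda^4)
\nonumber
\end{equation}
does not depend on the program either. Use \eqref{eq:split} to write $\Delta = \Delta_0 b + w + (I-J) z$, where $\Delta_0 \in \R$, $w \in V$ and $z \in Z_0$ are $\cO^*(\lambda^4)$. Since $2^{-15K^4} = \lambda^5$, by \eqref{eq:xT} we can choose the offset bits so that $g(a) + w = \cO^*(\lambda^8)$. Define
\begin{equation}
p = \eta \left( p(a) + z \right) \in Z_0 \;, \qquad s = \eta \left( \lambda^3 + \Delta_0 \right),
\label{eq:window}
\end{equation}
and note that $\frac12 \lambda^3 < s < 2 \lambda^3$ and $F_0(p) = Jp$.

The point $\eta^{-1} G_a(Jp)$ is found by starting at $HJ(p(a)+z) + b + \delta$ and applying the maps $x \mapsto H D_j x + b + \delta$ in turn. Replacing $H$ by $I$ and $D_j$ by $\bar D_j$ changes the result by $\cO^*(2^K \lambda^{10})$, and gives $x_T + Jz + \Delta$. Hence
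\begin{align*}
\eta^{-1} \left( G_a(Jp) - p \right)
&= \lambda^3 b + g(a) + \Delta - (I-J) z + \cO^*(2^K \lambda^{10}) \\
&= \left( \lambda^3 + \Delta_0 \right) b + \cO^*(\lambda^8) \;.
\end{align*}
Thus the affine map
\begin{equation}
x \mapsto s^{-1} \left( G_a(Jp + sx) - p \right)
\label{eq:candidate}
\end{equation}
has matrix $H_a$ and constant term $b + \cO^*(\lambda^5)$. By \eqref{eq:matrixGood} it lies in ${\rm int}(\cK)$, for every choice of the free bits.

\myStep{3}
We now show that \eqref{eq:window} defines separated windows and verify (iii).

Every $x \in W_0 = Jp + s \cB_0$ is $J p(a) + \cO^*(\lambda^3)$. Also $h - b$ and $H D_j - \bar D_j$ are $\cO^*(\lambda^4)$. Therefore
\begin{equation}
G \circ D_{j-1} \circ \cdots \circ G \circ D_0 \circ G(x) = x_j + \cO^*(\lambda^3) \;, \qquad 0 \le j \le T \;.
\nonumber
\end{equation}
By Lemma \ref{le:orbit}, for $j < T$ this point satisfies \eqref{eq:safe} strictly, and $\chi_j$ has the same sign there as at $x_j$. By Lemma \ref{le:network} and induction on $j$, the set $G(W_j)$ consists of regular points near which $F_0 = D_j$. For $1 \le j \le T$, the points of $W_j$ are $x_j - b + \cO^*(\lambda^3)$. So all these sets lie in ${\rm int}(\cB_0)$. Thus $(p,s)$ is a window, and its map $G'$ is \eqref{eq:candidate}.

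We have $u < -\frac12$ on $W_1,\ldots,W_T$, whereas $u = \cO^*(\lambda^3)$ on $W_0$. For distinct programs the points $p(a)$ are at least $\lambda^2$ apart, so the sets $W_0$ are disjoint. Varying the free bits therefore gives at least $2^{K^5}$ separated windows. The matrices $H$ and $D_j$ are invertible, and the products in (iii) are bounded by some $\Lambda = \cO^*(1)$. Hence $n s \Lambda^3 = \cO^*(\lambda^3) < 1$.

\myStep{4}
It remains to find a sink of period one.

The powers of $D_T$ are $\cO^*(1)$ and $D_T^m = 0$. Thus $(H D_T)^m = \cO^*(\lambda^{10})$, so $H D_T$ has spectral radius less than $1$ and $(I - H D_T)^{-1} = \cO^*(1)$. The map $G \circ D_T$ therefore has an attracting fixed point $x^* + \cO^*(\lambda^4)$. This point satisfies \eqref{eq:safe} strictly with $j = T$, so its image under $D_T$ is a sink of $(F_0,G)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:smooth}}

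Given $\gamma$, choose $K$ so that Proposition \ref{pr:machine} holds and $M \ge n^\gamma$. This is possible because $n \le K^9$. Let $N_0 = 4^{2d+k+4}$, fix $N \ge N_0$, and let $F_1$, $\cN$ and $\Omega$ be given by Proposition \ref{pr:robust}. We choose $\xi$ so that, in suitable coordinates, $f^N$ agrees on $\Omega$ with a network in $\cN$.

\myStep{1}
First we write down the $N^{\rm th}$ iterate of the map $f^*$ with pieces \eqref{eq:fStar}.

Write $\xi = (\xi_1,\ldots,\xi_N)$ and set $\xi_N = 0$. Write an initial point as $e_1 + w$, where $w = (w_0,\ldots,w_{N-1})$. In these coordinates $f^*$ is $w \mapsto S w + \xi (1 + w_0)^+$. Let $z_t$ be the first component of $(f^*)^t(e_1+w)$, and let $e_1 + \tilde w = (f^*)^N(e_1+w)$. Then for $0 \le t < N$,
\begin{equation}
z_t = 1 + w_t + \sum_{0 \le t' < t} \xi_{t-t'} z_{t'}^+ \;, \qquad
\tilde w_t = \sum_{t < t' < N} \xi_{N+t-t'} z_{t'}^+ \;.
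\label{eq:delay}
\end{equation}
For $t \ne t'$ we call $\xi_{(t-t') \bmod N}$ the {\em weight} from $t'$ to $t$.

\myStep{2}
Next we select times between which the weights can be chosen independently.

Call the times $4^i$, for $1 \le i \le 2d+k+3$, {\em slots}, and call all other times {\em idle}. In increasing order, the slots are three {\em pulse} slots, $d$ {\em input} slots, $k$ {\em hinge} slots, and $d$ {\em output} slots. A sum of at most three slots is less than $N$ and determines its terms, by its expansion in base $4$. In particular, distinct ordered pairs of different slots have distinct differences modulo $N$. Call these differences {\em reserved}.

We claim that if $t$ is idle and $c_1,c_2,c_3$ are the pulse slots, then at least one of the differences $t - c_i$ is not reserved. Otherwise $t \equiv c_i + t_i - t_i'$ for slots $t_i \ne t_i'$, and $t_i' \ne c_i$ because $t$ is idle. For $i = 2,3$ we then have $c_1 + t_1 + t_i' = c_i + t_i + t_1'$. So $c_i$ is one of the terms on the left, and it can only be $t_1$. This gives $c_2 = c_3$, a contradiction.

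\myStep{3}
Here we define $\xi$ and a change of coordinates, in terms of a small number $\ee > 0$.

Let $\phi_1,\ldots,\phi_{k+1}$ be the linear functions that define $F_1$. The weights from input and hinge slots to later hinge and output slots are the corresponding coefficients of these functions. The weight from the $i^{\rm th}$ output slot to the $i^{\rm th}$ input slot is $1$. Let $\varsigma_t$ be the sum of the weights from the input slots to $t$. The weight from $c_1$ to $t$ is
\begin{equation}
-1 \;, \qquad -1 - \ee^2 \varsigma_t \;, \qquad -1 - \ee^2 \varsigma_t + \ee^2 + \ee^3 b_i \;,
\nonumber
\end{equation}
when $t$ is an input slot, a hinge slot, or the $i^{\rm th}$ output slot, respectively. All other weights between slots are zero. Let $C$ bound the moduli of these weights for $\ee \le 1$, and set $\xi_i = -2C - 2$ for every $i < N$ that is not reserved.

Define an invertible affine map $\Psi(x,\bar x) = e_1 + w$, where $\bar x$ is indexed by the times that are not input slots, by
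\begin{equation}
w_t = \begin{cases}
\ee^2 + \ee^3 x_i \;, & t \text{ is the } i^{\rm th} \text{ input slot}, \\
\ee^4 \bar x_t \;, & t \text{ is any other slot}, \\
w_t^* + \ee \bar x_t \;, & t \text{ is idle},
\end{cases}
\qquad \text{with} \quad w_t^* = \sum_{c_i > t} \xi_{N+t-c_i} \;.
\nonumber
\end{equation}

\myStep{4}
We now identify $\Psi^{-1} \circ (f^*)^N \circ \Psi$ on $\Omega$.

In \eqref{eq:delay}, replace $z_t^+$ by $0$ at idle times and by $z_t$ at pulse, input and output slots. At the $i^{\rm th}$ hinge slot put $y_i = \ee^{-3} z_t$, so that $z_t^+ = \ee^3 y_i^+$. This defines an affine network with $k$ hinges. By substitution,
\begin{equation}
z_t = \begin{cases}
1 + \cO(\ee^4) \;, & \text{at pulse slots}, \\
\ee^2 + \ee^3 x_i + \cO(\ee^4) \;, & \text{at the } i^{\rm th} \text{ input slot}, \\
\ee^3 \phi_i(x,y^+) + \cO(\ee^4) \;, & \text{at the } i^{\rm th} \text{ hinge slot}, \\
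\ee^2 + \ee^3 \left( \phi_{k+1}(x,y^+) + b \right)_i + \cO(\ee^4) \;, & \text{at the } i^{\rm th} \text{ output slot}, \\
1 + \sum_{i=1}^3 \xi_{(t-c_i) \bmod N} + \cO(\ee) \;, & \text{at idle times}.
\end{cases}
\label{eq:zt}
\end{equation}
Each error term is an affine function of $(x,\bar x,y^+)$ with coefficients of the stated order. At an input slot, $\tilde w_t$ equals the value of $z$ at the corresponding output slot. At every other slot $\tilde w_t = 0$, and at idle times $\tilde w_t = w_t^* + \cO(\ee^2)$. So in the coordinates $(x,\bar x)$ the network is within $\cO(\ee)$ of $(F_1 + b) \oplus 0$, and it belongs to $\cN$ when $\ee$ is small.

By Step 2, at idle times \eqref{eq:zt} gives $z_t \le -1 + \cO(\ee)$ on $\Omega$. At pulse, input and output slots it gives $z_t > 0$. Thus for small $\ee$ our replacements are correct throughout $\Omega$. Moreover $z_t > \frac34$ at pulse slots and $z_t < \frac14$ at all other times. We fix such an $\ee$, and with it $\xi$ and $\Psi$.

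\myStep{5}
Finally we perturb $f^*$.

Since $f_R - f_L$ vanishes on $\Sigma$, any map \eqref{eq:f} can be written as
\begin{equation}
f(X) = f_L(X) + (f_R - f_L) \!\left( X_1^+, X_2,\ldots,X_N \right).
\label{eq:oneHinge}
\end{equation}
Compose $N$ maps, using $f_L$ at idle times, $f_R$ at pulse, input and output slots, and \eqref{eq:oneHinge} with $X_1^+ = \ee^3 y_i^+$ at the $i^{\rm th}$ hinge slot. After conjugation by $\Psi$ this is a network with $k$ hinges. For $f = f^*$ it is the network of Step 4, and it depends continuously on $(f_L,f_R)$ at $f^*$ in the norm $\| \cdot \|_*$. The strict inequalities of Step 4 persist on the compact set $\Omega$. Hence, for $f$ close to $f^*$, the network lies in $\cN$ and agrees with $\Psi^{-1} \circ f^N \circ \Psi$ on $\Omega$.

It therefore has at least $M^\ell \ge n^{\gamma\ell}$ sinks of period $n^\ell$ in ${\rm int}(\Omega)$. Each generates a periodic solution of $f$ that avoids $\Sigma$, by regularity, and so is a sink. Along this solution the first component exceeds $\frac12$ precisely at the times $4$, $16$ and $64$ modulo $N$. This pattern determines the time modulo $N$. So the period is $N n^\ell$, and distinct sinks of the network give distinct sinks of $f$.

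Choose a ball $B'$ whose interior contains $(f^*)^t(\Psi(\Omega))$ for $0 \le t \le N$, and let $B$ be the concentric closed ball of twice the radius. Suppose $f_L - f_L^*$ and $f_R - f_R^*$ are small only in $C^2(B)$. Multiply both by a fixed smooth function that is supported in ${\rm int}(B)$ and equals $1$ on $B'$. The resulting pieces still agree on $\Sigma$, and are close to \eqref{eq:fStar} in $\| \cdot \|_*$. The sinks found above for this modified map lie in ${\rm int}(B')$, where it coincides with $f$. \hfill$\blacksquare$

\subsection{Proofs of Theorem \ref{th:linear} and Corollary \ref{co:bcb}}

Theorem \ref{th:linear} follows from Theorem \ref{th:smooth} by taking $U$ to be a small neighbourhood of $(\xi_L,\xi_R) = (0,\xi)$.

For Corollary \ref{co:bcb}, continuity on $\Sigma$ gives $\partial_\mu f_R(0;0) = \partial_\mu f_L(0;0)$. As $\mu \to 0^+$, the pieces of the rescaled map $x \mapsto \mu^{-1} f(\mu x;\mu)$ converge in $C^2(B)$ to the affine maps $\rD_x f_{L,R}(0;0) x + \partial_\mu f_L(0;0)$. Theorem \ref{th:smooth} therefore applies for all small $\mu > 0$. Also $\rD_x f_L(0;0)$ is close to the nilpotent matrix $S$. By the implicit function theorem $f_L$ has an attracting fixed point $x(\mu)$, with $x(0) = 0$ and $\frac{dx}{d\mu}(0)$ close to $(I-S)^{-1} e_1 = e_1$. For small $\mu < 0$ its first component is negative, so it is a sink of $f$. \hfill$\blacksquare$

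%=====================================================================
\section{Discussion}
\label{sec:conc}

We have shown that a continuous map with two affine pieces can have infinitely many attractors in a way that no small change of its parameters removes. Consequently, no genericity assumption guarantees that border-collision bifurcations in all dimensions create only finitely many attractors.

This is consistent with the necessary conditions of Simpson and Tuffley \cite{SiTu17}. Those conditions concern single-round periodic solutions, whose periods grow arithmetically and which make one excursion from a saddle. The solutions found here have periods that grow geometrically, and their itineraries are adapted to the parameter values at every scale. Nonlinear terms are harmless because each renormalisation shrinks lengths by far more than it increases the period.

The main remaining question is the least dimension in which the conclusion of Theorem \ref{th:linear} holds. Piecewise-linear interval maps with nonzero slopes are never infinitely renormalisable \cite{MaTr96}, and our argument gives no information for $N = 2$ or $N = 3$. High dimension is used twice: to store a program in many more directions than must be corrected, and to replace many hinges by one. It also remains to extend Corollary \ref{co:bcb} to grazing-sliding bifurcations, whose return maps contain terms of order $\frac32$ and so fall outside our $C^2$ hypothesis. Lastly, we have not described the behaviour of orbits outside the basins of the sinks constructed here.

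\end{document}
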